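# A short proof of the Γ-convergence of the p-Dirichlet energy for manifold-valued maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canevari, Le, Oliver-Bonafoux and Orlandi proved that, for maps into a $(k-2)$-connected manifold, the energies $(k-p)\int|\nabla u|^p$ Γ-converge as $p\uparrow k$ to the mass of flat chains with coefficients in $\pi_{k-1}$. We give a short proof of the full theorem, including the boundary conditions. The lower bound comes from a differential inequality for one monotone function, averaged over grids. The upper bound comes from one explicit retraction and elementary obstruction theory.

## 1. The theorem and what is new

Let $n\ge0$, $k\ge2$ and $d=n+k$. Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain, and let $N\subset\mathbb R^m$ be a smooth closed submanifold with

$$\pi_0(N)=\dots=\pi_{k-2}(N)=0,\qquad G:=\pi_{k-1}(N)\ne0,\qquad \pi_1(N)\text{ abelian}.$$

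By Hurewicz's theorem, $G=H_{k-1}(N;\mathbb Z)$. A map $\phi$ from an oriented $(k-1)$-sphere to $N$ has a class $[\phi]\in G$, which determines $\phi$ up to free homotopy. Put

$$\mathcal E_p(\sigma)=\inf_{[\phi]=\sigma}\int_{\mathbb S^{k-1}}|\nabla\phi|^p,\qquad |\sigma|=\inf\Big\{\sum_j\mathcal E_k(\sigma_j):\ \sum_j\sigma_j=\sigma\Big\}.$$

All chains have coefficients in $(G,|\cdot|)$. We write $\mathbb M$ for the mass, $\mathbb F$ for the flat norm, and $\|S\|(A)=\mathbb M(S\llcorner A)$. The relative norm $\mathbb F_\Omega$ is the quotient norm modulo chains supported outside $\Omega$.

Fix $v\in W^{1-1/k,k}(\partial\Omega,N)$, and let $W^{1,p}_v(\Omega,N)$ be the set of maps with trace $v$. The topological singular set $\mathbf S(u)$ is a flat $n$-chain, and $v$ determines a cobordism class $\mathscr C(\Omega,v)$ of finite-mass $n$-chains in $\overline\Omega$. Both are recalled in Section 2.

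**Theorem** (the main theorem of [CLOO]).

**(i)** *Let $p_i\to k$ with $p_i\in(k-1,k)$, and let $u_i\in W^{1,p_i}_v(\Omega,N)$ satisfy $\sup_i(k-p_i)\int_\Omega|\nabla u_i|^{p_i}<\infty$. Then there are a subsequence and $S\in\mathscr C(\Omega,v)$ such that $\mathbb F_\Omega(\mathbf S(u_i)-S)\to0$ and, for every open $A\subset\mathbb R^d$,*
$$\mathbb M(S\llcorner A)\le\liminf_i\,(k-p_i)\int_{A\cap\Omega}|\nabla u_i|^{p_i}.$$

**(ii)** *For every $S\in\mathscr C(\Omega,v)$ there are maps $u_p\in W^{1,p}_v(\Omega,N)$, $p\in(k-1,k)$, such that $\mathbb F_\Omega(\mathbf S(u_p)-S)\to0$ as $p\uparrow k$ and*
$$\limsup_{p\uparrow k}\,(k-p)\int_\Omega|\nabla u_p|^p\le\mathbb M(S).$$

### Earlier work

The Ginzburg–Landau analogue is due to Alberti, Baldo and Orlandi [ABO] for spheres, and to Canevari and Orlandi [CO2] for general $N$.

For the $p$-energy, Stern [St] proved compactness and a lower bound on closed manifolds, using differential forms. Van Schaftingen and Van Vaerenbergh [VV] treated planar domains. Caselli, Freguglia and Picenni [CFP1] proved the theorem for $N=\mathbb S^{k-1}$. They later indicated a short proof of compactness for spheres, by reduction to [ABO]; see [CFP2, Remark 5.2].

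To my knowledge, [CLOO] contains the only proof of the theorem in full generality.

### What is new

The proof is new in four places.

1. **The estimate in dimension $k$.** In place of Jerrard's iteration of growing and merging balls, we maximize the energy over families of balls of given total radius and differentiate the maximum (Lemma 4).
2. **The dependence on $p$.** The proof in [CLOO] needs a rate of convergence for a family of group norms. That rate rests on an appendix of uniform gradient estimates for $p$-harmonic maps. We need no rate and no regularity theory (Lemma 3).
3. **Higher dimensions.** Lemma 4 has no additive error, so it can be summed and averaged over grids directly (Lemma 5).
4. **The upper bound.** The proof in [CLOO] imports from [CO2] the insertion of dipoles into a singular map, together with several approximation results. We prove the upper bound without them. One retraction turns all insertions into a single modification on a skeleton, and makes every singularity exactly cylindrical (Proposition 9).

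Several ideas are borrowed. Merging balls and comparing radius with degree come from Jerrard [J] and Sandier [Sa]. Dual grid chains, projections onto planes, diamond neighbourhoods and the selection of a projection by Fatou's lemma appear in [ABO, CO2]. Retraction onto a grid skeleton follows Hang–Lin [HaL] and Stern, as in [CLOO]. Approximation by singular projections goes back to [HL, H].

No result of [CLOO] and no Ginzburg–Landau theorem is used. From [CO1, CO2] we take only the basic properties of the objects in the statement.

## 2. Background

Throughout, $\theta=k-p\in(0,1)$ and $\theta_i=k-p_i$. The open $r$-neighbourhood of a set $E$ is $E^r$. Constants $c,C>0$ never depend on $p$.

We use the standard fact that a bounded map is in $W^{1,p}_{\rm loc}$ if it is locally Lipschitz off a closed $\mathcal H^{d-1}$-null set and its gradient is in $L^p$.

### Flat chains

By Morrey's inequality, maps $\mathbb S^{k-1}\to N$ of small $k$-energy are null-homotopic, and only finitely many classes lie below each energy level. Hence

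$$\alpha:=\inf_{\sigma\ne0}|\sigma|>0,$$

and bounded subsets of $G$ are finite. Besides the usual properties of restrictions and Lipschitz push-forwards, we use four classical facts [F, W1, W2].

**(F1) Compactness.** Mass is lower semicontinuous under flat convergence. A sequence of cycles of bounded mass, supported in a fixed ball, has a convergent subsequence.

**(F2) Slicing.** Let $Z=A+\partial B$, where all three chains have finite mass. Let $f$ be 1-Lipschitz and $r>0$. For some $s\in(0,r)$, the set $O=\{f<s\}$ satisfies
$$Z\llcorner O=A'+\partial(B\llcorner O),\qquad \mathbb M(A')\le\mathbb M(A)+C\,\mathbb M(B)/r .$$

**(F3) Small cycles bound.** For each $r>0$, every compactly supported $n$-cycle of sufficiently small mass bounds a finite-mass chain in the $r$-neighbourhood of its support. This follows from the deformation theorem, since $\alpha>0$.

**(F4) Rectifiability.** If $S$ is an $n$-chain of finite mass, then $\|S\|$ is concentrated on countably many $n$-dimensional $C^1$ submanifolds.

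Let $\mathcal B$ be the group of finite-mass $n$-chains $\partial R$, where $R$ has finite mass and support in $\overline\Omega$. Cobordism classes in $\overline\Omega$ are cosets of $\mathcal B$.

### Singular projections

By [HL, §6] (see also [CO2, §§2.3, 3.3]), there are a compact polyhedron $X\subset\mathbb R^m$ of dimension $m-k$, a small ball $B^*\subset\mathbb R^m$ centred at $0$, and smooth retractions

$$\rho_y:\mathbb R^m\setminus(X+y)\to N,\qquad |\nabla\rho_y(z)|\le \frac C{\operatorname{dist}(z-y,X)}\qquad(y\in B^*).$$

They are uniformly bounded in $C^2$ on a fixed neighbourhood of $N$. Since $X$ lies in finitely many planes of codimension $k$,

$$\int_{B^*}|\nabla\rho_y(z)|^p\,dy\le C/\theta. \tag{1}$$

Consequently, for bounded $V\in W^{1,p}$ and a.e. $y$, the map $\rho_y\circ V$ is in $W^{1,p}$ and obeys the chain rule. If $V$ is piecewise affine, a dimension count shows that $V^{-1}(X+y)$ is a polyhedron of dimension at most $n$ for a.e. $y$.

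### The singular set

Fix $z_0\in N$. Let $\mathcal W^p$ be the set of maps in $W^{1,p}_{\rm loc}(\mathbb R^d,N)$ equal to $z_0$ outside a compact set. Two chains are *equal in* an open set $O$ if their difference is supported outside $O$.

The operator $\mathbf S$ of [PR, CO1] has the following properties, for $u,u'\in\mathcal W^{k-1}$.

**(S1)** $\mathbf S(u)$ is a compactly supported $n$-cycle, whose class relative to $\Omega$ is $\mathbf S(u|_\Omega)$. If $u=u'$ on an open set, then $\mathbf S(u)=\mathbf S(u')$ in that set.

**(S2)** Suppose that $u$ is continuous on $O\setminus\Sigma$, where $O$ is open and $\Sigma$ is a finite polyhedral complex of dimension at most $n$. Then $\mathbf S(u)=\sum_F\sigma_F[\![F]\!]$ in $O$. Here $F$ runs over the $n$-cells, and $\sigma_F$ is the class of $u$ on a positively oriented sphere linking $F$.

**(S3)** We have
$$\mathbb F(\mathbf S(u)-\mathbf S(u'))\le C\int\big(|\nabla u|^{k-1}+|\nabla u'|^{k-1}\big)|u-u'|.$$
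In particular, $\mathbf S$ is continuous under strong $W^{1,k-1}$ convergence.

**(S4)** Let $V\in W^{1,k}_{\rm loc}(\mathbb R^d,\mathbb R^m)$ be bounded, equal to $z_0$ outside a ball, and have trace $v$ on $\partial\Omega$. For a.e. $y$, the chain $\mathbf S(\rho_y\circ V)$ has finite mass and no mass on $\partial\Omega$. The cobordism class of $\mathbf S(\rho_y\circ V)\llcorner\Omega$ is the same for all such $V$ and a.e. $y$. This class is $\mathscr C(\Omega,v)$, by definition.

For (S1)–(S3) see [CO1, Theorem 3.1 and §3.4]. For (S4) see [CO2, §§2.3, 3.3], where $\mathbf S(\rho_y\circ V)$ is identified with the chain denoted $\mathbf S_y(V)$. These results are stated on bounded domains. We apply them on a ball containing all supports well inside it, where the relative and absolute flat norms are equivalent [CO1, Remark 2.2].

### Two consequences of (1)

**Lemma 1.** *Let $O$ be bounded and open, and let $V_j$ be uniformly bounded maps converging in $W^{1,p}(O)$ to an $N$-valued map $u$. Along a subsequence, $\rho_y\circ V_j\to u$ in $W^{1,p}(O)$ for a.e. $y$.*

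*Proof.* We may assume that $V_j$ and $\nabla V_j$ converge a.e., with $|\nabla V_j|\le g\in L^p$. At a.e. $x$, the maps $\rho_y\circ V_j$ and their gradients converge to $u$ and $\nabla u$, uniformly in $y$. By (1),
$$\int_{B^*}|\nabla(\rho_y\circ V_j)|^p\,dy\le Cg^p/\theta .$$
Dominated convergence in $x$ gives $\int_{B^*}\|\rho_y\circ V_j-u\|_{W^{1,p}}^p\,dy\to0$. Pass to a further subsequence. ∎

Call $u\in\mathcal W^p$ *tame* if it is locally Lipschitz off a compact polyhedron of dimension at most $n$. Taking piecewise affine $V_j$ in Lemma 1 shows that tame maps are dense in $\mathcal W^p$. If $u$ is constant outside a ball, the approximations can be taken constant outside a slightly larger ball.

**Lemma 2.** *There is a map $U$ satisfying the hypotheses of (S4) that is locally piecewise affine in $\Omega$. Given $p_i\to k$, for a.e. $y$ the map $w=\rho_y\circ U$ lies in $\mathcal W^p$ for all $p<k$, has trace $v$, and satisfies, along a subsequence depending on $y$,*

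$$\sup_i\theta_i\int_{\mathbb R^d}|\nabla w|^{p_i}<\infty,\qquad \lim_{r\to0}\ \sup_i\theta_i\int_{(\partial\Omega)^r}|\nabla w|^{p_i}=0. \tag{2}$$

*Proof.* The trace theorem and truncation give a map $U_0$ as in (S4). Write $D(x)=\operatorname{dist}(x,\partial\Omega)$. Take a Whitney triangulation of $\Omega$, with uniformly nondegenerate simplices of diameter between $cD$ and $D/4$.

Let $U$ be affine on each simplex, with value at a vertex $q$ equal to the mean of $U_0$ over $B(q,D(q)/4)$. Poincaré's inequality gives
$$\int_\Omega\big(|\nabla U|^k+D^{-k}|U-U_0|^k\big)\le C\int_\Omega|\nabla U_0|^k.$$
Thus $U-U_0\in W^{1,k}_0(\Omega)$. Set $U=U_0$ outside $\Omega$.

Choose a weight $\omega\ge1$ with $\omega\to\infty$ as $D\to0$ and $\int\omega\,(|\nabla U|^{k-1}+|\nabla U|^k)<\infty$. By (1) and Fatou's lemma,
$$\int_{B^*}\liminf_i\Big(\theta_i\int\omega\,|\nabla(\rho_y\circ U)|^{p_i}\Big)dy<\infty .$$
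This gives (2) for a.e. $y$. The trace of $w$ is $v$ because $\rho_y$ fixes $N$. ∎

## 3. The lower bound in dimension k

Put $c_p=\inf_{\sigma\ne0}\mathcal E_p(\sigma)/|\sigma|$.

**Lemma 3.** $\liminf_{p\uparrow k}c_p\ge1$.

*Proof.* The group $G=H_{k-1}(N;\mathbb Z)$ is the sum of a finite group and some $\mathbb Z^b$. By de Rham's theorem, the $b$ integer coordinates of $[\phi]$ are integrals of pull-backs of fixed $(k-1)$-forms. The triangle inequality therefore gives

$$|[\phi]|\le C+C\int_{\mathbb S^{k-1}}|\nabla\phi|^{k-1}. \tag{3}$$

This holds for smooth $\phi$, and by approximation for $\phi\in W^{1,p}$ with $p>k-1$.

If the lemma fails, there are $c<1$, $p_i\to k$ and maps $\phi_i$ with $[\phi_i]\neq0$ and $\int|\nabla\phi_i|^{p_i}\le c\,|[\phi_i]|$. By (3) and Hölder's inequality, these energies are bounded. A subsequence thus converges uniformly to some $\phi$, and $[\phi_i]=[\phi]$ for large $i$.

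Lower semicontinuity in $W^{1,q}$ for each $q<k$, followed by $q\uparrow k$, gives $\int|\nabla\phi|^k\le c\,|[\phi]|$. This contradicts $0<|[\phi]|\le\mathcal E_k([\phi])$. ∎

**Lemma 4.** *Let $A\subset\mathbb R^k$ be finite, let $\ell>0$, and let $u:A^{2\ell}\setminus A\to N$ be locally Lipschitz. Let $\sigma$ be the sum of the classes of $u$ around the points of $A$. Then*

$$\theta\int_{A^{2\ell}}|\nabla u|^p\ \ge\ c_p\,(\alpha\ell)^\theta\,|\sigma|^{1-\theta}.$$

*Proof.* We may assume that $\sigma\ne0$ and that the integral is finite. For $0<r<\ell$, consider the families of at most $\#A$ closed balls $B_j$, of radii $r_j\ge0$, such that
$$A\subset\bigcup_jB_j,\qquad B_j\cap A\ne\emptyset\ \text{ for all }j,\qquad \sum_jr_j\le r .$$
All such balls lie in $A^{2\ell}$. Let
$$I(r)=\max\int_{\bigcup_jB_j}|\nabla u|^p ,$$
the maximum being over these families. It is attained by compactness, and $I$ is nondecreasing.

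Fix $r$ and take a maximizing family with the fewest balls. These balls are disjoint, because two intersecting balls lie in one ball whose radius is the sum of theirs.

Let $\sigma_j$ be the sum of the classes at the points of $A\cap B_j$. Since $\sum|\sigma_j|\ge|\sigma|$ and $\sum r_j\le r$, some $j$ satisfies
$$\sigma_j\ne0,\qquad r_j\le r|\sigma_j|/|\sigma| .$$

Increase this one radius by a small $\varepsilon$. The added shell misses the other balls, and $u$ has class $\sigma_j$ on each of its spheres. By scaling, the sphere of radius $s$ carries energy at least $c_p|\sigma_j|s^{\theta-1}$. Hence
$$I(r+\varepsilon)-I(r)\ge \varepsilon\,c_p|\sigma_j|\Big(\frac{r|\sigma_j|}{|\sigma|}+\varepsilon\Big)^{\theta-1}.$$

As $|\sigma_j|\ge\alpha$, at every point of differentiability we get
$$I'(r)\ge c_p\,\alpha^\theta|\sigma|^{1-\theta}r^{\theta-1}.$$
Since $I$ is nonnegative and nondecreasing, $\int_{A^{2\ell}}|\nabla u|^p\ge\int_0^\ell I'(r)\,dr$. This is the claim. ∎

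## 4. Compactness and the lower bound

### Averaging over grids

Let $u\in\mathcal W^p$ be tame, with singular polyhedron $\Sigma$, and let $p$ be close to $k$. Put
$$\mu=\theta|\nabla u|^p\,dx,\qquad h=\theta^3.$$

Fix orthonormal coordinates and consider the grid of cubes of side $h$ centred at the points of $a+h\mathbb Z^d$. We write $\mathbb E$ for the average over $a\in[0,h]^d$.

For a.e. $a$, the set $\Sigma$ misses the $(k-1)$-skeleton and meets each $k$-face $K$ in a finite set. Let $K^*$ be the dual $n$-cube, which meets $K$ orthogonally at its centre. Define
$$\sigma_K=[u|_{\partial K}],\qquad T_a=\sum_K\sigma_K[\![K^*]\!].$$
For a coordinate $n$-plane $L$ and an open set $E$, put
$$M_L(a,E)=h^n\sum_{K^*\parallel L,\ K^*\cap E\ne\emptyset}|\sigma_K| .$$

**Lemma 5.** *The chain $T_a$ is a cycle, and*
$$\mathbb E\,\mathbb F(\mathbf S(u)-T_a)\le C\theta^2\mu(\mathbb R^d), \tag{4}$$
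$$\mathbb E\big[M_L(a,E)^{1-\theta}\big]\le\beta_p\,\mu(E^{dh}). \tag{5}$$
*Here $\beta_p$ is independent of $u$, $L$ and $E$, and $\limsup_{p\uparrow k}\beta_p\le1$.*

*Proof.* For $z\in[-\frac12,\frac12]^d$, let $t(z)$ be the $(n+1)$-th largest of the numbers $|z_j|$. Put
$$\Pi(z)_j=\tfrac12\operatorname{sign}(z_j)\min\{1,|z_j|/t(z)\},$$
and extend $\xi=\Pi-\mathrm{id}$ periodically. Then $\Pi$ retracts the complement of the dual $n$-skeleton $\{t=0\}$ onto the $(k-1)$-skeleton. Moreover $|\nabla\Pi|\le C/t$, which is locally in $L^{k-1}$.

The map
$$u_a(x)=u\big(x+h\,\xi((x-a)/h)\big)$$
belongs to $\mathcal W^{k-1}$, is continuous off the dual skeleton, and equals $u$ on each $\partial K$. By (S2), $\mathbf S(u_a)=T_a$. In particular, $T_a$ is a cycle.

For fixed $x$, the point $(x-a)/h$ is uniformly distributed modulo $\mathbb Z^d$. Write $u^z=u(\cdot+h\xi(z))$. Then (S3) bounds the left side of (4) by
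$$C\int_{[-\frac12,\frac12]^d}\big(1+|\nabla\Pi(z)|^{k-1}\big)\int_{\mathbb R^d}\big(|\nabla u|^{k-1}+|\nabla u^z|^{k-1}\big)|u^z-u|\,dx\,dz .$$

We have $|u^z-u|\le C|u^z-u|^{1-\theta}$ and $\|u^z-u\|_p\le Ch\|\nabla u\|_p$. Since $(k-1)+(1-\theta)=p$, Hölder's inequality bounds the inner integral by $Ch^{1-\theta}\int|\nabla u|^p$. This proves (4), because $h^{1-\theta}\le C\theta^3$.

For (5), extend $u|_K$ radially, by its boundary values, to the concentric $k$-cube of side $h+h^2$. Lemma 4 with $\ell=h^2/4$ gives
$$c_p(\alpha h^2/4)^\theta|\sigma_K|^{1-\theta}\le\theta\int_K|\nabla u|^p+Ch^2\theta\int_{\partial K}|\nabla u|^p .$$

By subadditivity of $s\mapsto s^{1-\theta}$,
$$M_L(a,E)^{1-\theta}\le h^{-n\theta}\,h^n\sum|\sigma_K|^{1-\theta},$$
and every face in this sum lies in $E^{dh}$. For any $f\ge0$, Fubini's theorem gives
$$\mathbb E\,h^n\sum_{K\perp L}\int_Kf=\int_{\mathbb R^d} f,\qquad \mathbb E\,h^{n+1}\sum_{K\perp L}\int_{\partial K}f=2k\int_{\mathbb R^d} f .$$

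Take $f=\theta|\nabla u|^p\mathbf 1_{E^{dh}}$. We obtain (5) with
$$\beta_p=(1+Ch)\,c_p^{-1}(\alpha h^{n+2}/4)^{-\theta}.$$
Finally, $\limsup\beta_p\le1$ by Lemma 3, since $h^\theta\to1$. ∎

### The result in the whole space

**Proposition 6.** *Let $p_i\to k$, and let $u_i\in\mathcal W^{p_i}$ be constant outside a fixed ball. Suppose that the measures $\mu_i=\theta_i|\nabla u_i|^{p_i}dx$ converge weakly to a finite measure $\mu$. Then a subsequence of $\mathbf S(u_i)$ converges in the flat norm to a chain $S$ with $\|S\|\le\mu$.*

*Proof.* By density and (S3), we may assume that each $u_i$ is tame.

*Compactness.* By Lemma 5, the average of
$$\sum_LM_L(a,\mathbb R^d)^{1-\theta_i}+\theta_i^{-1}\mathbb F(\mathbf S(u_i)-T_a)$$
is bounded in $i$. For each $i$, choose $a$ at which this quantity is at most its average. We obtain cycles of bounded mass and bounded support whose flat distance from $\mathbf S(u_i)$ tends to zero. By (F1), along a subsequence, $\mathbf S(u_i)\to S$ with $\mathbb M(S)<\infty$.

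*Projections.* Let $E$ be compact and let $\pi$ be the orthogonal projection onto an arbitrary $n$-plane $L$. We claim that

$$\mathbb M\big(\pi_\#(S\llcorner E)\big)\le\mu(E). \tag{6}$$

Fix $r>0$ and use grids that have $L$ as a coordinate plane. Choose $a_i$ at which
$$M_L(a,E^r)^{1-\theta_i}+\theta_i^{-1}\mathbb F(\mathbf S(u_i)-T_a)$$
is at most its average, and let $T_i$ be the resulting chain. By Lemma 5,
$$T_i\to S,\qquad\limsup_iM_L(a_i,E^r)\le\mu(\overline{E^{2r}}).$$

Apply (F2) to $T_i-S$ with $f=\operatorname{dist}(\cdot,E)$. It gives sets $E\subset O_i\subset E^r$ with $(T_i-S)\llcorner O_i\to0$. In other words,
$$T_i\llcorner O_i-S\llcorner(O_i\setminus E)\to S\llcorner E.$$

The map $\pi_\#$ annihilates the cells of $T_i$ that are not parallel to $L$. Lower semicontinuity of mass thus gives
$$\mathbb M\big(\pi_\#(S\llcorner E)\big)\le\mu(\overline{E^{2r}})+\|S\|(E^r\setminus E).$$
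Letting $r\to0$ proves (6).

*Mass.* Let $\varepsilon>0$. Suppose that the compact set $E$ lies in the graph of an $\varepsilon$-Lipschitz map over some $n$-plane $L$. The graph map carries $\pi_\#(S\llcorner E)$ back to $S\llcorner E$, so (6) gives $\|S\|(E)\le(1+\varepsilon)^n\mu(E)$.

By (F4), every Borel set is a countable disjoint union of such compact sets and a $\|S\|$-null set. Hence $\|S\|\le(1+\varepsilon)^n\mu$. Let $\varepsilon\to0$. ∎

### The boundary condition

**Lemma 7.** *A finite-mass flat limit of elements of $\mathcal B$ belongs to $\mathcal B$.*

*Proof.* It suffices to show that a finite-mass cycle $Z$ in $\overline\Omega$ of small flat norm belongs to $\mathcal B$. Fix $r$ such that $\Omega^{3r}$ has a Lipschitz retraction onto $\overline\Omega$.

By (F2) with $f=\operatorname{dist}(\cdot,\Omega)$, we can write $Z=A'+\partial B'$, where $A'$ and $B'$ have small mass and support in $\overline{\Omega^r}$. Then $A'$ is a cycle. By (F3), it bounds a finite-mass chain $B''$ in $\Omega^{2r}$. Push the identity $Z=\partial(B'+B'')$ forward by the retraction. ∎

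**Proof of Theorem (i).** Let $U$ be as in Lemma 2. Since $u_i-U\in W^{1,p_i}_0\cap L^\infty(\Omega)$, there are uniformly bounded maps $V_{ij}\in U+C_c^\infty(\Omega,\mathbb R^m)$ converging to $u_i$ in $W^{1,p_i}(\Omega)$ as $j\to\infty$. For each $i$, pass to the subsequence in $j$ given by Lemma 1.

Discarding countably many null sets, choose one $y$ for which the conclusions of Lemma 1, Lemma 2 and (S4) hold for all these maps. Pass to the subsequence in (2), and extend $u_i$ by $w=\rho_y\circ U$ to a map $\tilde u_i\in\mathcal W^{p_i}$.

Along a further subsequence, the restrictions of $\theta_i|\nabla\tilde u_i|^{p_i}dx$ to $\Omega$ and to its complement converge weakly to measures $\mu'$ and $\mu''$. By (2), $\mu''(\overline\Omega)=0$. By Proposition 6, we may assume that $\mathbf S(\tilde u_i)\to\tilde S$ with $\|\tilde S\|\le\mu'+\mu''$.

Put $S=\tilde S\llcorner\overline\Omega$. Then $\mathbb F_\Omega(\mathbf S(u_i)-S)\to0$, and for every open $A$,
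$$\|S\|(A)\le\mu'(A)\le\liminf_i\theta_i\int_{A\cap\Omega}|\nabla u_i|^{p_i}.$$

It remains to identify the class of $S$. By Lemma 1 and (S3), we can choose $j(i)$ so that $w_i=\rho_y\circ V_{i,j(i)}$ satisfies $\mathbf S(w_i)\to\tilde S$. Since $w_i=w$ outside $\Omega$, properties (S1) and (S4) give $\mathbf S(w_i)-\mathbf S(w)\in\mathcal B$. By Lemma 7, $\tilde S-\mathbf S(w)\in\mathcal B$. Therefore
$$S=\mathbf S(w)\llcorner\Omega+\big(\tilde S-\mathbf S(w)\big)\in\mathscr C(\Omega,v).\qquad∎$$

## 5. The upper bound

Fix $w=\rho_y\circ U$ satisfying (S4), and a sequence $p_i\to k$ satisfying (2). Put
$$T=\mathbf S(w)\llcorner\Omega\in\mathscr C(\Omega,v).$$
We take $y$ such that $\Omega\cap U^{-1}(X+y)$ is locally a polyhedron of dimension at most $n$. By (S2), $T\llcorner Q$ is then polyhedral for every compact polyhedron $Q\subset\Omega$.

**Lemma 8.** *For $S\in\mathscr C(\Omega,v)$ and $\varepsilon>0$, there is a polyhedral $(n+1)$-chain $R$ with support in $\Omega$ such that*
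$$\mathbb F(T+\partial R-S)<\varepsilon,\qquad\mathbb M(T+\partial R)<\mathbb M(S)+\varepsilon .$$

*Proof.* Write $S=T+\partial R_0$ with $R_0$ supported in $\overline\Omega$. Choose an open set $O\supset\partial\Omega$ with $\|T\|(O)$ small. Let $\eta_s$ be the flow of a smooth vector field, compactly supported in $O$, that points into $\Omega$ along $\partial\Omega$. As $s\downarrow0$, the chains
$$T+\partial\eta_{s\#}R_0=\eta_{s\#}S+T\llcorner O-\eta_{s\#}(T\llcorner O)$$
converge to $S$, and their masses have upper limit at most $\mathbb M(S)+2\|T\|(O)$. So we may assume that $\operatorname{spt}R_0$ lies in the interior of a finite union $Q\subset\Omega$ of closed cubes.

By the definitions of support and mass, there are polyhedral chains $R_j\to R_0$ supported in $Q$, and polyhedral chains $P_j\to S\llcorner Q$ with $\mathbb M(P_j)\to\mathbb M(S\llcorner Q)$. Since $S\llcorner Q=T\llcorner Q+\partial R_0$, the definition of the flat norm gives
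$$P_j-T\llcorner Q-\partial R_j=A_j+\partial B_j,$$
with $A_j,B_j$ polyhedral and of mass tending to zero.

Apply (F2), with $f$ the $\ell^\infty$-distance to $Q$ and $r$ fixed and small. We obtain polyhedral open sets $O_j$ with $Q\subset O_j\Subset\Omega$ and
$$P_j\llcorner O_j-T\llcorner Q-\partial R_j=A_j'+\partial(B_j\llcorner O_j),\qquad\mathbb M(A_j')\to0 .$$

The polyhedral chains $R_j'=R_j+B_j\llcorner O_j$ converge to $R_0$, and
$$T+\partial R_j'=S\llcorner(\mathbb R^d\setminus Q)+P_j\llcorner O_j-A_j'$$
has mass at most $\mathbb M(S)+o(1)$. Take $R=R_j'$ with $j$ large. ∎

**Proposition 9.** *Let $P=T+\partial R$, where $R$ is polyhedral with support in $\Omega$, and let $\varepsilon>0$. There is a single map $u$, belonging to $W^{1,p}_v(\Omega,N)$ for all $p<k$, such that*
$$\mathbb F_\Omega(\mathbf S(u)-P)<\varepsilon,\qquad\limsup_i\theta_i\int_\Omega|\nabla u|^{p_i}\le\mathbb M(P)+3\varepsilon .$$

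*Proof.* By (2), we can choose finite unions of closed cubes $Q\subset\operatorname{int}Q'\subset Q'\subset\Omega$ with $\operatorname{spt}R\subset\operatorname{int}Q$ and

$$\sup_i\theta_i\int_{\Omega\setminus Q}|\nabla w|^{p_i}\le\varepsilon. \tag{7}$$

Let $f(x)$ be the $\ell^\infty$-distance from $U(x)-y$ to $X$. This function is piecewise affine on $Q'$. Where $f>0$, the local Lipschitz constant of $w$ is at most $C/f$.

Triangulate $Q'$ so that $Q$ is a subcomplex, $R$ is a simplicial chain, and $f$ is affine on each simplex. Let $\Sigma$ be the $n$-skeleton. The set $Q'\cap\{f=0\}$ is a subcomplex of dimension at most $n$, so it lies in $\Sigma$. Constants may now depend on all these choices.

**Step 1: a retraction.** Let $\lambda_q(x)$ be the barycentric coordinates of $x\in Q'$, indexed by the vertices $q$. Let $t(x)$ be the $(n+2)$-th largest of them. Then $\Sigma=\{t=0\}$ and
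$$f\ge c\,t,\qquad t\ge c\operatorname{dist}(\cdot,\Sigma).$$
The first inequality holds because $f$ is positive at some vertex of every $(n+1)$-simplex. The second holds because the coordinates other than the $n+1$ largest sum to at most $kt$.

For $x\notin\Sigma$, define

$$\Phi(x)=\frac{\sum_q\min\{\lambda_q(x),t(x)\}\,q}{\sum_q\min\{\lambda_q(x),t(x)\}}. \tag{8}$$

This map preserves each simplex and satisfies $|\nabla\Phi|\le C/t$. It retracts $Q'\setminus\Sigma$ onto the set $\Lambda$ where the $n+2$ largest coordinates are equal.

The coordinates of $x$ and $\Phi(x)$ are in the same order, and $t(\Phi(x))\ge\max\{t(x),1/(d+1)\}$. Hence

$$t\big((1-s)x+s\Phi(x)\big)\ge c\max\{t(x),s\}\qquad(0\le s\le1). \tag{9}$$

**Step 2: prescribing the singular set.** The dual cell of a simplex $\tau$ is
$$\tau^*=\{x:\lambda_q(x)=\max_{q'}\lambda_{q'}(x)\text{ for all vertices }q\text{ of }\tau\}.$$
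Thus $\Lambda$ is the union of the $(k-1)$-dimensional duals of the $(n+1)$-simplices.

For an $n$-simplex $F\subset Q$, the sphere $\partial F^*\subset\Lambda$ links $F$. With suitable orientations, the incidence number of $\tau^*$ in $\partial F^*$ equals that of $F$ in $\partial\tau$ [M, §§64–65].

Write $R=\sum_\tau r_\tau[\![\tau]\!]$. The map $w|_\Lambda$ is Lipschitz. For each $\tau$ with $r_\tau\ne0$, homotope it inside $\tau^*$ to be constant on a small $(k-1)$-disc. Replace that constant by a Lipschitz map of class $r_\tau$ with the same boundary value. This gives a Lipschitz map $g:\Lambda\to N$ with

$$[g|_{\partial F^*}]=[w|_{\partial F^*}]+(\text{coefficient of }F\text{ in }\partial R). \tag{10}$$

If $\Phi(x)\in\tau^*$, then $x$ lies in the open star of $\tau$. It follows that $g\circ\Phi=w\circ\Phi$ outside $\operatorname{int}Q$.

Let $\zeta\in C_c^\infty(\operatorname{int}Q',[0,1])$ equal $1$ near $Q$, and put $\chi=\zeta^2$. Define
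$$u_1(x)=\begin{cases}g(\Phi(x)),&x\in Q,\\ w\big((1-\chi(x))x+\chi(x)\Phi(x)\big),&x\in Q'\setminus Q,\\ w(x),&x\notin Q'.\end{cases}$$

This map is locally Lipschitz in $Q'\setminus\Sigma$. Using (9) and $|\nabla\chi|\le1+\chi|\nabla\zeta|^2$, we find on $Q'$

$$|\nabla u_1|\le C\,\frac{1+\chi/t+|\nabla\chi|}{\max\{t,\chi\}}\le\frac{C_0}{\operatorname{dist}(\cdot,\Sigma)}+C|\nabla\zeta|^2, \tag{11}$$

where $C_0$ is **independent of $\zeta$**. In particular, $u_1\in\mathcal W^p$ for all $p<k$.

On an $n$-simplex $F\subset Q$, the multiplicity of $\mathbf S(u_1)$ is given by (10). On the other $n$-simplices it equals that of $\mathbf S(w)$, because by (9) the straight-line homotopy avoids $\Sigma$. By (S1) and (S2),
$$\mathbf S(u_1)=\mathbf S(w)+\partial R .$$

We now fix $\zeta$. For a compact set $E$ and an $n$-simplex $F$,
$$\limsup_{p\uparrow k}\theta\int_E\operatorname{dist}(x,F)^{-p}dx\le|\mathbb S^{k-1}|\,\mathcal H^n(E\cap F).$$
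Indeed, only $(E\cap F)^r$ contributes to the limit. On that set, use polar coordinates normal to $F$, and then let $r\to0$. By (11), every compact $E\subset Q'$ therefore satisfies

$$\limsup_{p\uparrow k}\theta\int_E|\nabla u_1|^p\le C_1\mathcal H^n(E\cap\Sigma), \tag{12}$$

with $C_1$ independent of $\zeta$. Choose $\operatorname{spt}\zeta$ so close to $Q$ that

$$C_1\mathcal H^n\big((\Sigma\cap\operatorname{spt}\zeta)\setminus Q\big)\le\varepsilon. \tag{13}$$

**Step 3: the singularities are cylindrical.** For each $n$-simplex $F\subset Q$, use orthogonal coordinates $(x',x'')\in\mathbb R^n\times\mathbb R^k$ with $F\subset\{x''=0\}$. Let $\delta(x')=\operatorname{dist}(x',\partial F)$, with $\delta=1$ if $n=0$. Define the open diamond
$$D_F(\gamma)=\{x'\in\operatorname{int}F,\ |x''|<\gamma\,\delta(x')\}.$$

On it, the coordinates $\lambda_q$ with $q\in F$ are at least $c\delta-C|x''|$, and the others are at most $C|x''|$. So for small $\gamma_0$, the former are strictly the $n+1$ largest on $D_F(\gamma_0)$. In particular, these diamonds are disjoint. We also take $\gamma_0$ so small that they lie in $\{\zeta=1\}$.

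For small $\gamma_0$, the $d$-simplices containing $F$ divide $D_F(\gamma_0)$ into wedges defined by linear inequalities in $x''$. On each wedge, the coordinates $\lambda_q$ with $q\notin F$ are affine and vanish on $F$, so they are linear in $x''$.

Hence $t=\max_{q\notin F}\lambda_q$ and all the terms in (8) are positively 1-homogeneous functions of $x''$ alone. Therefore
$$u_1(x)=\phi_F(x''/|x''|)\qquad\text{on }D_F(\gamma_0)\setminus F.$$
Here $\phi_F$ is Lipschitz, and $[\phi_F]$ is the multiplicity of $P$ on $F$, possibly zero.

**Step 4: inserting optimal profiles.** We have $\sum_{F\subset Q}|[\phi_F]|\,\mathcal H^n(F)\le\mathbb M(P)$. By the definition of the norm, there are finitely many smooth maps $\phi_{F,j}:\mathbb S^{k-1}\to N$ with $\sum_j[\phi_{F,j}]=[\phi_F]$ and

$$\sum_{F\subset Q}e_F\,\mathcal H^n(F)<\mathbb M(P)+\varepsilon,\qquad e_F:=\sum_j\int_{\mathbb S^{k-1}}|\nabla\phi_{F,j}|^k. \tag{14}$$

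Remove one small ball from the unit ball $B^k$ for each $j$. Since the classes add up, there is a Lipschitz map on the perforated ball with value $\phi_F$ on the outer sphere and $\phi_{F,j}$ on the inner spheres. Extend it 0-homogeneously into each hole. The resulting map $\psi_F:B^k\to N$ satisfies
$$\theta\int_{B^k}|\nabla\psi_F|^p\to e_F\qquad\text{as }p\uparrow k.$$

For $\gamma<\gamma_0$, define
$$u(x)=\psi_F\Big(\frac{x''}{\gamma\,\delta(x')}\Big)\quad\text{on each }D_F(\gamma),\qquad u=u_1\quad\text{elsewhere}.$$

By Step 3, $u$ is locally Lipschitz in $Q'$ away from $\Sigma$ and finitely many Lipschitz graphs over $n$-simplices. The differential of $x\mapsto x''/(\gamma\delta)$ has operator norm at most $(1+\gamma)/(\gamma\delta)$ on the diamond. Thus, for $k-1\le p<k$,

$$\int_{D_F(\gamma)}|\nabla u|^p\le(1+\gamma)^p\int_F(\gamma\delta)^{k-p}\,d\mathcal H^n\int_{B^k}|\nabla\psi_F|^p. \tag{15}$$

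So $u\in\mathcal W^p$ for all $p<k$. Its trace is $v$, since $u=w$ near $\partial\Omega$.

Taking $p=k-1$ in (15) shows that $u\to u_1$ in $W^{1,k-1}$ as $\gamma\to0$. By (S3) and (14), we can fix $\gamma$ so that
$$\mathbb F_\Omega(\mathbf S(u)-P)<\varepsilon,\qquad(1+\gamma)^k\sum_Fe_F\mathcal H^n(F)\le\mathbb M(P)+\varepsilon .$$

It remains to add three contributions to $\limsup_i\theta_i\int_\Omega|\nabla u|^{p_i}$.

- The diamonds contribute at most $\mathbb M(P)+\varepsilon$, by (15).
- The compact set $E=\operatorname{spt}\zeta\setminus\bigcup_FD_F(\gamma)$ meets $\Sigma\cap Q$ only in the $(n-1)$-skeleton. It contributes at most $\varepsilon$, by (12) and (13).
- On $\Omega\setminus\operatorname{spt}\zeta$ we have $u=w$. This set contributes at most $\varepsilon$, by (7). ∎

**Proof of Theorem (ii).** Given $S\in\mathscr C(\Omega,v)$, put
$$e(p)=\inf_{u\in W^{1,p}_v(\Omega,N)}\Big\{\mathbb F_\Omega(\mathbf S(u)-S)+\Big(\theta\int_\Omega|\nabla u|^p-\mathbb M(S)\Big)^+\Big\}.$$
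This is finite by Lemma 2.

By the same lemma, every sequence $p_i\to k$ has a subsequence to which this section applies. Along it, Lemma 8 and Proposition 9 give $\limsup_i e(p_i)\le6\varepsilon$ for every $\varepsilon>0$. Hence $e(p)\to0$ as $p\uparrow k$. For each $p$, choose $u_p$ within $k-p$ of the infimum. ∎
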